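\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theo}{\sc Theorem}[section]
\newtheorem{Prop}[Theo]{\sc Proposition}
\newtheorem{Lemm}[Theo]{\sc Lemma}
\newtheorem{Coro}[Theo]{\sc Corollary}
\newtheorem{Rema}[Theo]{\sc Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\QED}{\quad Q.E.D.\medskip}
\newcommand{\pf}[1]{\noindent\textit{Proof of #1:}}

\begin{document}

\title{The Vlasov limit and its fluctuations for shrinking particles coupled to a wave field: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Y. Elskens, M. Kiessling and V. Ricci proved a law of large numbers and a central limit theorem for $N$ relativistic particles of fixed radius coupled to a scalar wave field. Here the radius is $N^{-\gamma}$, so that the regularization disappears in the limit. For every $\gamma<1/2$ we prove a law of large numbers and a functional central limit theorem, for as long as the unregularized Vlasov equations have a smooth solution. The exponent $1/2$ is optimal for the latter theorem. When centered at the unregularized solution, it holds exactly for $1/4<\gamma<1/2$.
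\end{abstract}

\section{Introduction}

For particles with smooth pair forces, the Vlasov equation describes a law of large numbers (LLN), and its linearization describes the accompanying central limit theorem (CLT) \cite{BH,Dob}; see \cite{Due} for rates. Elskens, Kiessling and Ricci \cite{EKR} obtained both kinds of theorem for particles which interact through a dynamical field, namely for the many-body version of the model of \cite{KSK,KKS}. Their particles carry a fixed form factor, which survives in the limit. They therefore arrive at a regularization of the system
\begin{equation}\label{VW}
\partial_tf+v(p)\cdot\nabla_xf-\nabla\psi\cdot\nabla_pf=0,\qquad
\square\psi=\rho[f]:=\int f\,\dd p ,
\end{equation}
where $x,p\in\RR^3$, $v(p)=p/\sqrt{1+|p|^2}$ and $\square=-\partial_t^2+\Delta$. The removal of the regularization was left open in \cite{EKR}.

Later work on particles coupled to fields has concerned the LLN. Golse \cite{Gol} treated the Maxwell field with a fixed form factor, and Lazarovici \cite{Laz} allowed a radius $N^{-\gamma}$ with $\gamma<1/12$. More is known for instantaneous Coulomb forces in three dimensions. There the LLN was proved for $\gamma<1/3$ in \cite{LP}, for $\gamma<7/18$ in \cite{Gra} and for $\gamma<5/12$ in \cite{FP}, and He and Lin \cite{HLa,HLb} have recently obtained it without cut-off on a short time interval. As to fluctuations of deterministic particles, Duerinckx and Jabin \cite{DJ} prove convergence of finite-dimensional distributions for a class of singular pair forces. This class contains the Coulomb force in two dimensions, but not in three. We know of no CLT for a field and particle system in which the regularization is removed.

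In this paper we determine the exponents for which such a CLT holds. As in the CLT of \cite{EKR}, the particles are initially independent and the initial field does not depend on the sample. Let $\mu$ be the empirical measure of particles of radius $\eps=N^{-\gamma}$. Let $f$ be a smooth solution of (\ref{VW}) on an interval $[0,T]$, of any length, and let $f^\eps$ be its regularized counterpart. We prove:
\begin{itemize}
\item $\sqrt N(\mu-f^\eps)$ converges in law, as a continuous process, if and only if $\gamma<1/2$. The limit is Gaussian, and the field fluctuations converge jointly with it.
\item $\sqrt N(\mu-f)$ has this limit if and only if $1/4<\gamma<1/2$.
\end{itemize}
In particular (\ref{VW}) is derived for all $\gamma<1/2$, which includes radii far below the mean particle spacing $N^{-1/3}$. The obstruction at $\gamma=1/2$ is the self-force, which changes each momentum by an amount of order $1/(N\eps)$.

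We compare the particles with independent Vlasov characteristics and use the second order nature of the motion to absorb a logarithmic Lipschitz constant, as in \cite{LP}. Sorting the particles by their slow close encounters goes back to \cite{Gra,FP}. Estimates which are uniform over test paths, and a separate treatment of binaries, also occur in \cite{HLa,HLb}. Our integrations by parts on the light cone are a two-particle form of the device of Glassey and Strauss \cite{GS}. The main additional ingredient is a recursive assignment of an error tolerance to each particle, together with a proof that the particles of large tolerance do not accumulate near any characteristic. This makes the comparison precise enough for a second order expansion of the nonlinearity.

We do not decide whether the LLN persists for $1/2\le\gamma<1$; in its time-uniform form it fails for $\gamma\ge1$. Sequences $\eps=N^{-1/2+o(1)}$ with $N\eps^2\to\infty$ are not covered either.

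\section{The regularized field \& $N$-body problem}

\subsection{The dynamical system}

Fix a smooth radial probability density $\varrho$ on $\RR^3$, supported in $|x|\le1/2$. Put $\varrho_\eps=\eps^{-3}\varrho(\cdot/\eps)$ and $\chi_\eps=\varrho_\eps*\varrho_\eps$. The particles $z_i=(q_i,p_i)$ and the field obey
\begin{equation}\label{micro}
\dot q_i=v(p_i),\quad \dot p_i=-(\varrho_\eps*\nabla\psi^N)(t,q_i),\quad
\square\psi^N=\varrho_\eps*\rho[\mu_t],\quad \mu_t=\frac1N\sum_{i=1}^N\delta_{z_i(t)} .
\end{equation}
The initial points $Z_i=z_i(0)$ are independent with a probability density $f_0\in C_c^\infty(\RR^6)$. The Cauchy data $(\psi_0,\varpi_0)$ of $(\psi^N,\partial_t\psi^N)$ are fixed, with $\nabla\psi_0,\varpi_0\in\bigcap_kH^k(\RR^3)$. This allows the tail $-1/(4\pi|x|)$ prescribed in \cite{EKR}.

Let $\psi_{\rm free}$ be the free wave with these data and $F^\eps_{\rm free}=-\varrho_\eps*\nabla\psi_{\rm free}$. Define
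\[
G_\eps(t,X)=\frac t{4\pi}\int_{\mathbb S^2}\chi_\eps(X+tn)\,\dd n,\qquad
E[\nu](t,\cdot)=\int_0^t\nabla G_\eps(t-s,\cdot)*\rho[\nu_s]\,\dd s .
\]
By Kirchhoff's formula, $\dot p_i=(F^\eps_{\rm free}+E[\mu])(t,q_i)$. This is a Volterra system with a bounded Lipschitz kernel, so it has a unique global solution. Note that
\[
E[\mu]=\frac1N\sum_j\nabla U[q_j],\qquad U[y](t,x):=\int_0^tG_\eps(t-s,x-y(s))\,\dd s .
\]

Throughout, $0\le t\le T$. The constants in $\ls$, $\asymp$ and $O(\cdot)$ do not depend on $N$ or $\eps$. For $t\le8\eps$ we have $|\nabla^mG_\eps|\ls\eps^{-2-m}$. For $t\ge2\eps$, d'Alembert's formula for radial waves gives
\begin{equation}\label{profile}
G_\eps(t,X)=g_\eps(t-|X|)/|X|,\qquad g_\eps=\eps^{-1}g(\cdot/\eps),
\end{equation}
with a fixed smooth $g$ supported in $[-1,1]$. In both cases
\[
0\le G_\eps(t,X)\ls\Gamma(t,X):=\frac{\one\{||X|-t|\le\eps\}}{\eps(\eps+t)} .
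\]
Clearly $\Gamma\le\eps^{-2}$ and $\int\Gamma\,\dd X\ls1$.

\subsection{A-priori bounds for given trajectories}

Fix $v_0<1$ and $C_0$. A $C^2$ curve $x$ on $[0,t_1]\subset[0,T]$ is \emph{admissible} if $|\dot x|\le v_0$ and $|x|,|\ddot x|\le C_0$. These curves form a convex set, and $\int\Gamma(t,x(t)-y_0)\,\dd t\ls\eps^{-1}$ for each of them and each $y_0\in\RR^3$.

\subsubsection{The field of one particle}

The potential of a source with constant velocity $v$ is the even function
$\Phi_v(X)=(4\pi)^{-1}((1-|v|^2)|X|^2+(v\cdot X)^2)^{-1/2}$.

\begin{Lemm}\label{LW}
Let $y,\tilde y$ be admissible, $x\in\RR^3$ and $X=x-y(t)$.

(i) $\nabla U[y](t,x)=\Pi+O((\eps+|X|)^{-2})$, where $|\Pi|\ls\Gamma(t,x-y(0))$, and $\Pi$ depends on $y$ only through $y(0)$ and $\dot y(0)$.

(ii) $\nabla U[y](t,x)=\nabla(\chi_\eps*\Phi_{\dot y(t)})(X)+O\big(\eps^{-1}+(\eps+t)^{-2}+\Gamma(t,x-y(0))\big)$.

(iii) If $y(0)=\tilde y(0)$ and $|\dot y-\dot{\tilde y}|\le\theta\le\eps$, then $|\nabla U[y]-\nabla U[\tilde y]|(t,x)\ls\theta\eps^{-1}(\eps+|X|)^{-2}$.
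\end{Lemm}

\pf{Lemma \ref{LW}} We have $U[y]=\chi_\eps*U_0[y]$, with the Li\'enard--Wiechert potential
\[
U_0[y](t,x)=\frac{\one\{|x-y(0)|<t\}}{4\pi(|Y|-Y\cdot\dot y(s))},\qquad Y=x-y(s),\quad |Y|=t-s .
\]
Here $|Y|\asymp|X|$ and $|\nabla_xs|\ls1$. The gradient of the indicator produces $\Pi$, and $|\Pi|\ls G_\eps(t,x-y(0))$. Inside the cone, differentiating $\dot y(s)$ contributes $O(|Y|^{-1})$. The remaining terms form the field of the tangent uniform motion, which is $\nabla\Phi_{\dot y(s)}(Y-|Y|\dot y(s))=O(|Y|^{-2})$. Convolution with $\chi_\eps$ gives (i).

Since $Y-|Y|\dot y(s)=X+O(|Y|^2)$ and $\dot y(s)=\dot y(t)+O(|Y|)$, the gradient inside the cone equals $\nabla\Phi_{\dot y(t)}(X)+O(|X|^{-1})$. Outside the cone, $|X|\ge(1-v_0)t$. Convolution gives (ii).

In (iii) the two cones coincide. The retarded times differ by $O(\theta)$, and hence so do the denominators. Thus $|U_0[y]-U_0[\tilde y]|\ls\theta(|X|^{-2}+|x-\tilde y(t)|^{-2})$. Now convolve with $|\nabla\chi_\eps|$.\QED

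The leading term in (ii) is odd in $X$, and its derivative in the velocity is $O(\eps^{-2})$. Therefore admissible curves $x,y$ satisfy an approximate law of action and reaction,
\begin{equation}\label{third}
\int_0^{t_1}\big|\nabla U[y](t,x(t))+\nabla U[x](t,y(t))\big|\,\dd t\ls\eps^{-1}+\eps^{-2}\sup|\dot x-\dot y| .
\end{equation}
For $x=y$ this bounds the self-force.

\subsubsection{The impulse which one particle gives to another}

For admissible $x,y$ and a vector weight $h$ with $|h|+|\dot h|\ls1$, let
\[
J(x,y)=\int_0^{t_1}\!\!\int_0^th(t)\cdot\nabla G_\eps(t-s,x(t)-y(s))\,\dd s\,\dd t .
\]
We split $J$ according to the delay. Take a smooth $\beta$ equal to $1$ on $[0,4]$ and to $0$ on $[8,\infty)$. Put $\beta_\eps(\tau)=\beta(\tau/\eps)$, and $\beta_r(\tau)=\beta(\tau/r)-\beta(2\tau/r)$ for $r=2\eps,4\eps,\dots$. Inserting $\beta_r(t-s)$ in the integral defines $J_r$, so that $J=\sum_rJ_r$ with $r\ls1$. We write $\dd J_r[\xi,\xi']$ and $\dd^2J_r[\xi,\xi']$ for the first two derivatives of $a\mapsto J_r(x+a\xi,y+a\xi')$ at $a=0$. For $\lambda\ge1$ set
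\[
\omega(t)=e^{\lambda(t-T)},\qquad I_r(t)=\one\{|x(t)-y(t)|\le20r\},
\]
\[
B(x,y_0)=\int_0^{t_1}\omega(t)\Gamma(t,x(t)-y_0)\,\dd t+\lambda^{-1}\omega(t_1)\Gamma(t_1,x(t_1)-y_0).
\]

\begin{Lemm}\label{pair}
Suppose $\xi(0)=\xi'(0)=0$, $|\dot\xi|\le\theta\omega$ and $|\dot\xi'|\le\theta'\omega$. There are $B_r\ge0$ with $\sum_rB_r\ls B(x,y(0))$ such that, uniformly in $\lambda$,
\begin{align}
|J_r|&\ls r^{-2}\int_0^{t_1}I_r\,\dd t,\label{J0}\\
|\dd J_r[\xi,\xi']|&\ls(\theta+\theta')\Big(\frac1{\lambda r^3}+\frac1{r^2}\Big)\int_0^{t_1}\omega I_r\,\dd t+\theta B_r,\label{J1}\\
|\dd^2J_r[\xi,\xi']|&\ls\frac{(\theta+\theta')^2}\eps\Big(r^{-3}\int_0^{t_1}I_r\,\dd t+B_r\Big)\qquad(\mbox{for }\lambda=1).\label{J2}
\end{align}
If instead $\xi,\xi'$ are vectors of length at most one times $\one_{[s_1,T]}$, with $s_1\le t_1$, then
\begin{equation}\label{Jstep}
|\dd J[\xi,\xi']|\ls\int_0^{t_1}\frac{\dd t}{(\eps+|x-y|)^3}
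+\sum_{s\le t}\Big(\frac1{(\eps+|x(t)-y(t)|)^2}+\Gamma(t-s,x(t)-y(s))\Big),
\end{equation}
where the sum runs over $s,t\in\{0,s_1,t_1\}$.
\end{Lemm}

\pf{Lemma \ref{pair}} Let $\phi(t,s)=t-s-|x(t)-y(s)|$ and
\[
D_r(t,s)=(\eps r)^{-1}\one\{t-s\in\mathrm{supp}\,\beta_r,\ |\phi|\le\eps\}.
\]
The phase $\phi$ increases in $t$ and decreases in $s$, at rates at least $1-v_0$. Where $D_r\ne0$, we have $|x-y|\le17r$ at both times $t$ and $s$. Hence
\begin{equation}\label{marg}
\int D_r\,\dd s\ls r^{-1}I_r(t),\qquad\int D_r\,\dd t\ls r^{-1}I_r(s),\qquad\sum_rD_r\ls\Gamma(t-s,x(t)-y(s)).
\end{equation}
For a function $a$ of bounded variation, extended by zero outside $[0,t_1]$, define the measure $|a|_r=r^{-1}|a|\,\dd t+|\dd a|$ if $r>\eps$, and $|a|_\eps=\eps^{-1}|a|\,\dd t$. We claim that for two such functions $a,e$,
\begin{equation}\label{ibp}
\Big|\iint a(t)e(s)\beta_r\nabla^mG_\eps\,\dd s\,\dd t\Big|\ls
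\begin{cases}
\iint D_r\,|a(t)|\,\dd t\,|e|_r(\dd s),&m=1,\\[1mm]
\eps^{2-m}\iint D_r\,|a|_r(\dd t)\,|e|_r(\dd s),&m=2,3.
\end{cases}
\end{equation}
For $r=\eps$ this is the pointwise bound on $\nabla^mG_\eps$. For $r>\eps$, (\ref{profile}) expresses $\nabla^mG_\eps$ as a sum of terms $g_\eps^{(l)}(\phi)\,c_l(x(t)-y(s))$, $0\le l\le m$, with $c_l$ homogeneous of degree $l-m-1$ and $|x(t)-y(s)|\asymp r$. If $l\ge1$, integrate by parts once in $s$. If $l\ge2$, do so also once in $t$. The factors $1/\partial_s\phi$ and $1/\partial_t\phi$ contain only positions and velocities. Each variable is differentiated at most once, so no derivative beyond the accelerations occurs. Thus every derivative which falls neither on $a$ nor on $e$ costs $O(1/r)$. We are left with $g_\eps$, or with $g'_\eps$ when $l=3$. Since $r\ge\eps$, (\ref{ibp}) follows.

It remains to insert the weights. The absolutely continuous parts are bounded as stated by (\ref{marg}), because $|\xi|\le\theta\omega\min(t,\lambda^{-1})$ and likewise for $\xi'$. Atoms occur only for $r>\eps$, when $2r\le t-s\le8r$. For (\ref{J0})--(\ref{J2}) the relevant ones are at $s=0$ and $t=t_1$.

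For (\ref{J0}) take $a=h$, $e=1$. The atom at $s=0$ gives $O(1/r)$, and it contributes only if $I_r=1$ on $[0,r]$.

For (\ref{J1}) take first $(a,e)=(h\otimes\xi,1)$ and then $(a,e)=(h,\xi')$. The atom at $t_1$, paired with the continuous part in $s$, contributes only if $I_r=1$ on $[t_1-r,t_1]$. In that case
\[
\omega(t_1)\ls(\lambda+r^{-1})\int\omega I_r\,\dd t,\qquad\omega(t_1-2r)\le r^{-1}\int\omega I_r\,\dd t .
\]
Up to constants, the two contributions are at most $\theta\omega(t_1)/(\lambda r^2)$ and $\theta'\omega(t_1-2r)(1+1/(\lambda r))/r$. Both are therefore bounded by the first term of (\ref{J1}). An atom at $s=0$ is present only for the first choice of $(a,e)$. There $|\xi(t)|/r\ls\theta\omega(t)$, so it contributes $O(\theta B_r)$ with
\[
B_r=\int_0^{t_1}\omega D_r(t,0)\,\dd t+\lambda^{-1}\omega(t_1)D_r(t_1,0).
\]
The same computation with $m=3$ gives (\ref{J2}). Finally, (\ref{Jstep}) follows from (\ref{ibp}) with $m=2$ and (\ref{marg}), summed over $r$.\QED

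\section{The Vlasov model with and without regularization}

\subsection{The dynamical continuum system}

\emph{Standing assumption.} System (\ref{VW}) with data $(f_0,\psi_0,\varpi_0)$ has a smooth solution on $[0,T]$ with $f$ compactly supported.

The energy estimate of Appendix A.2 shows that this holds for some $T>0$. The regularized system, with the same data, is
\[
\partial_tf^\eps+v\cdot\nabla_xf^\eps+F^\eps\cdot\nabla_pf^\eps=0,\qquad
\square\psi^\eps=\varrho_\eps*\rho[f^\eps],
\]
where $F^\eps=-\varrho_\eps*\nabla\psi^\eps=F^\eps_{\rm free}+E[f^\eps]$. Its linearization is $\partial_t+L^\eps$, with
\[
L^\eps d=v\cdot\nabla_xd+F^\eps\cdot\nabla_pd+E[d]\cdot\nabla_pf^\eps .
\]
The value $\eps=0$ refers to (\ref{VW}).

\begin{Prop}\label{cont}
Let $k\in\RR$. For all sufficiently small $\eps\ge0$ the following hold.

(i) $f^\eps$ exists on $[0,T]$ and is supported in a fixed compact set. Both $f^\eps$ and $F^\eps$ are bounded in $C([0,T];H^k)$, uniformly in $\eps$.

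(ii) For data $d_0$ and a source $\mathfrak s$ supported in a fixed compact set, the equation $(\partial_t+L^\eps)d=\mathfrak s$ has a unique solution, and $\sup_t\|d\|_{H^k}\ls\|d_0\|_{H^k}+\sup_t\|\mathfrak s\|_{H^k}$. For $\mathfrak s=0$ write $d_t=\cS_t^\eps d_0$. Then $\cS^\eps d_0\to\cS^0d_0$ in $C([0,T];H^k)$ as $\eps\to0$.

(iii) $f^\eps=f+\eps^2f^{(1)}+O(\eps^4)$ in $C([0,T];H^k)$, and $f^{(1)}$ is not identically zero.
\end{Prop}

The proof is in Appendix A.2.

\subsection{Encounters between characteristics}

Let $\bar z(t;z)=(\bar q_z(t),\bar p_z(t))$ be the flow of $(v,F^\eps)$. It preserves volume and is bi-Lipschitz, uniformly in $\eps$. All initial points are taken in a fixed ball $\Omega\supset\mathrm{supp}\,f_0$, and we also write $f_0$ for the measure $f_0\,\dd z$. To a pair $z,z'$ we attach
\[
w=|z-z'|,\qquad b=\min_{t\le T}|\bar q_z(t)-\bar q_{z'}(t)|\le w .
\]
In a close encounter, $b$ is the impact parameter and $w$ is comparable to the relative speed.

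\begin{Lemm}\label{geo}
(i) Let $\bar X=\bar q_z-\bar q_{z'}$. There is $c_0>0$ such that every curve $X$ on $[0,t_1]$ with $|X-\bar X|+|\dot X-\dot{\bar X}|\le c_0w$ satisfies $|\{t:|X(t)|\le r\}|\ls r/w$ for all $r>0$.

(ii) For every $z$, every ball $\cB\subset\RR^6$ of radius $W$, every $\theta\ge1/N$ and $a\in\{1,2\}$,
\begin{equation}\label{ball}
\int_{\cB}\frac{f_0(\dd z')}{w^a(b+\theta)^2}\ls W^{4-a}\log N .
\end{equation}
\end{Lemm}

\pf{Lemma \ref{geo}} We have $|\bar X|+|\dot{\bar X}|\asymp w$ and $|\ddot{\bar X}|\ls w$. So $[0,T]$ splits into boundedly many intervals, on each of which either $|\bar X|\ge cw$, or $e\cdot\dot{\bar X}\ge cw$ for a fixed unit vector $e$. With $c_0=c/2$, the same holds for $X$ with constant $c/2$. This proves (i) for $r<cw/2$, and for larger $r$ it is trivial.

For (ii) we first show that $f_0\{z'\in\cB:b\le r\}\ls r^2W^4$. We may assume that $r\le W\ls1$ and that $\cB$ is centered at $z''\in\Omega$. Put $\ell=W+|z-z''|$. If $b\le r$, then $|\bar X|\le2r$ during a time $\gtrsim r/\ell$. At a fixed time, the $z'\in\cB$ with $|\bar X|\le2r$ have volume $O(r^3W^3)$. There are none unless $|\bar q_z-\bar q_{z''}|\ls W$, and by (i) this holds during a time $O(W/\ell)$. Fubini's theorem gives the claim.

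Summing over dyadic $r$ yields $\int_{\cB}(b+\theta)^{-2}f_0(\dd z')\ls W^4\log N$. This settles the region $w\ge W$. In the region $w<W$, apply the same bound to the balls of radius $2^{-l}W$ around $z$, and sum over $l\ge0$.\QED

\section{The limit $N\to\infty$}

\subsection{Statement of the main results}

Write $\bar z_i=(\bar q_i,\bar p_i)=\bar z(\cdot\,;Z_i)$, and
\[
\nu=\mu-f^\eps,\qquad\bar\nu=\frac1N\sum_i\delta_{\bar z_i}-f^\eps .
\]
Let $\mathfrak g_0$ be the centered Gaussian field on $\RR^6$ with $\EE\langle\mathfrak g_0,\varphi\rangle^2=\int\varphi^2f_0-(\int\varphi f_0)^2$. Let $\mathfrak g_t=\cS^0_t\mathfrak g_0$, and let $\Psi$ solve $\square\Psi=\rho[\mathfrak g]$ with zero data. Thus $(\mathfrak g,\Psi)$ solves the linearization of (\ref{VW}).

\begin{Theo}\label{main}
Suppose $\eps=\eps_N\to0$ and $\eps\ge N^{-\gamma}$ for some $\gamma<1/2$. Let $m>4$ and $\eta>0$. There is $c>0$ such that, for large $N$, (i) and (ii) hold with probability at least $1-N^{-c}$.

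(i) The particles follow the characteristics:
\[
\frac1N\sum_i\sup_{t\le T}|z_i-\bar z_i|^2\le N^{-1+\eta},\qquad\max_i\sup_{t\le T}|z_i-\bar z_i|\le N^{-1/4}.
\]

(ii) $\sup_{t\le T}\|\nu_t-\cS^\eps_t\nu_0\|_{H^{-m}}\le N^{-1/2-c}$.

\noindent Moreover:

(iii) $\sqrt N\,(\mu-f^\eps,\ \psi^N-\psi^\eps,\ \partial_t\psi^N-\partial_t\psi^\eps)$ converges in law to $(\mathfrak g,\Psi,\partial_t\Psi)$ in
\[
C\big([0,T];H^{-m}(\RR^6)\times H^{1-m}(\RR^3)\times H^{-m}(\RR^3)\big).
\]
\end{Theo}

\begin{Theo}\label{sharp}
Suppose $\eps=O(N^{-1/2})$. There are $\varphi\in C_c^\infty(\RR^6)$, $c>0$ and times $t_N\to0$ such that, with probability tending to one,
\[
|\langle\nu_{t_N}-\nu_0,\varphi\rangle|\ge c\min\{1,(N\eps)^{-1}\}.
\]
Hence $\sqrt N\langle\nu,\varphi\rangle$ is not tight in $C[0,T]$. If $\eps=O(1/N)$, then $\sup_t|\langle\mu_t-f_t,\varphi\rangle|$ does not tend to zero in probability.
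\end{Theo}

Before proving these theorems we record what they say about power laws.

\begin{Coro}\label{cor}
Let $\eps=N^{-\gamma}$ with $\gamma>0$, and consider laws on $C([0,T];H^{-m})$ with $m>4$. Then $\sqrt N(\mu-f^\eps)$ converges if and only if $\gamma<1/2$. The process $\sqrt N(\mu-f)$ converges to $\mathfrak g$ if $1/4<\gamma<1/2$, converges to $\mathfrak g+f^{(1)}$ if $\gamma=1/4$, and is not tight for any other $\gamma$.
\end{Coro}

\pf{Corollary \ref{cor}} By Proposition \ref{cont}(iii), the two processes differ by $N^{1/2-2\gamma}(f^{(1)}+o(1))$. Apply Theorems \ref{main} and \ref{sharp}.\QED

\begin{Rema}
Theorem \ref{sharp} concerns convergence uniformly in time. It makes no claim about a single time $t>0$.
\end{Rema}

\subsection{Typical initial data}

Until the end of subsection \ref{secCLT} we assume the hypotheses of Theorem \ref{main}. Put $\alpha=1/2-\gamma$, fix $0<\delta\le\alpha/10$, and set
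\[
\sigma=N^{-1/2},\qquad\vartheta=\sigma N^{\delta},\qquad\kappa=\frac1{N\vartheta}=\sigma N^{-\delta},\qquad\lambda=(\log N)^{2/3}.
\]
Then $\eps\ge\sigma N^\alpha$ and $N^{-o(1)}\le\omega\le1$. A probability is \emph{overwhelming} if it is $1-O(N^{-D})$ for every $D$. We write $X\prec Y$ if, for each $\eta'>0$, $X\le N^{\eta'}Y$ with overwhelming probability, simultaneously in all free indices and variables.

\subsubsection{The tolerance of a particle}

Most particles will stay within $O(\vartheta)$ of their characteristics. A slow close encounter produces a larger deviation, and a particle with a large deviation may in turn disturb others. We anticipate this by assigning a tolerance $\theta_i$ to each particle. Define
\[
\Lambda(\theta;z,z')=\frac{\sigma\theta}{w(b+\theta)},\qquad
K(\theta;z,z')=\frac{\kappa\theta^2}{w(b+\theta)^2}\le N^{-\delta}\Lambda(\theta;z,z').
\]
A subscript $ij$ means evaluation at $(Z_i,Z_j)$. Note that $\Lambda$ increases with $\theta$ and is at most $\sigma/w$. Take a geometric progression of \emph{levels} $\vartheta=\ell_0<\dots<\ell_n$, with ratio at most $N^{\delta/2}$ and $n$ depending only on $\delta$, and one more level $\ell_{n+1}$, where
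\[
\ell_n=N^{-\frac14-\frac\delta2}\ \ll\ w_*=N^{-\frac14-\frac\delta4}\ \ll\ \ell_{n+1}=N^{-\frac14-\frac\delta8}\ \ll\ w^*=N^{-\frac14-\frac\delta{16}}.
\]

A pair $i\ne j$ with $w_{ij}\le w_*$ is called a \emph{binary}. Its members receive the tolerance $\ell_{n+1}$. Then we go through the stages $l=n,\dots,1$. At stage $l$, an unassigned $i$ receives $\theta_i=\ell_l$ if $\Lambda_{ij}(\theta')\ge\ell_l$ for some $j\ne i$. Here $\theta'=\theta_j$ if $j$ was assigned before this stage, and $\theta'=\ell_l$ otherwise. The remaining particles receive $\vartheta$.

This rule has two consequences:
\begin{align}
w_{ij}>w_*\ &\Longrightarrow\ N^{-\delta}\Lambda_{ij}(\theta_i\vee\theta_j)\le N^{-\delta/4}\theta_i,\label{PA}\\
\theta_i>\vartheta\ &\Longrightarrow\ \mbox{there is $j\ne i$ with $\theta_j\ge\theta_i$ and $\Lambda_{ij}(\theta_j)\ge\theta_i$}.\label{PB}
\end{align}
Indeed, if $\theta_i=\ell_l$ with $l<n$, then (\ref{PA}) holds because $i$ was not assigned at stage $l+1$. If $\theta_i\ge\ell_n$, it holds because $\kappa/w_*=N^{-\delta/4}\ell_n$. Property (\ref{PB}) follows from the symmetry of $\Lambda$, and for binaries from $\Lambda_{ij}(\ell_{n+1})\ge\sigma/(2w_*)\ge\ell_{n+1}$.

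The next proposition says that the particles of tolerance $\theta>\vartheta$ are spread out like a fraction $(\sigma/\theta)^2$ of the sample, down to the scale $\sigma/\theta$.

\begin{Prop}\label{sparse}
For every level $\theta>\vartheta$ and every deterministic function $H\ge0$,
\[
\sum_{j:\,\theta_j=\theta}H(Z_j)\prec\theta^{-2}\int Hf_0+N\sup_{\cB}\int_{\cB}Hf_0+\sup H,
\]
where $\cB$ runs over the balls of radius $(n+1)\sigma/\theta$. The probability bound is uniform in $H$.
\end{Prop}

\pf{Proposition \ref{sparse}} Start from an index of tolerance $\theta$ and iterate (\ref{PB}) until the tolerance stops increasing. This yields distinct indices $i_0,\dots,i_k$, with $1\le k\le n+1$, whose tolerances are $\theta=a_0<\dots<a_{k-1}=a_k$. Their initial points $y_l=Z_{i_l}$ are joined by the \emph{links}
\[
\Lambda(a_l;y_{l-1},y_l)\ge a_{l-1},\qquad 1\le l\le k .
\]
There are boundedly many sequences $(a_l)$; fix one. We apply Lemma A.1 to $H(y_0)$ times the indicator of all links. For this we must fix the $y_l$ with $l$ in an arbitrary set $A$, and integrate the others against $Nf_0$. We omit factors $\log N$.

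By (\ref{ball}) with $a=2$ and Chebyshev's inequality, the $y_l$ which lie in a ball of radius $W$ and satisfy link $l$ have $Nf_0$-measure $O((a_lW/a_{l-1})^2)$. Link $l$ itself forces $|y_l-y_{l-1}|\le\sigma/a_{l-1}$. Let $j=\max(A\cup\{0\})$. If $j<k$, integrating $y_k,\dots,y_{j+1}$ in turn gives at most
\[
\prod_{l=j+1}^k\frac{\sigma^2a_l^2}{a_{l-1}^4}=\frac{a_k^2}{a_j^2}\prod_{l=j}^{k-1}\frac{\sigma^2}{a_l^2}\le\frac{\sigma^2}{a_j^2}\le1,
\]
where we used $a_k=a_{k-1}$. For $A=\emptyset$, integrating $y_0$ now gives $\theta^{-2}\int Hf_0$.

Let $A\ne\emptyset$. For $l<j$ the links confine $y_l$ to the ball of radius $k\sigma/a_l$ around the fixed point $y_j$. Keep these constraints and discard the links with $l\in A$. Integrate the remaining free variables in decreasing order. Each $y_l$ with $l\ge1$ gives $O(\sigma^2/a_{l-1}^2)=O(1)$. Finally $y_0$ gives the second term of the claim if it is free, and the third if it is fixed.\QED

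\subsubsection{The good event}

For a level $\theta$ put
\[
u(\theta)=\max\{\vartheta,\sqrt{\sigma\theta}\}\le\theta,\qquad\hat w(\theta)=(\sigma/\theta)^{1/3}\ge N^{-1/12}.
\]
Given $i$, we split the indices $j$ with $w_{ij}>w_*$ into two sets. The set $\mathcal C_i$ consists of those with $\theta_j\le u(\theta_i)$ and $w_{ij}>\hat w(\theta_i)$; these partners are accurately located and not slow. The set $\mathcal A_i$ consists of the others.

\begin{Lemm}\label{good}
With overwhelming probability the following hold for all $i$, all times and all $x\in\RR^3$.

(a) $N^{-1}\sum_j\Gamma(t,x-q_j(0))\ls1$ and $|E[\bar\nu]|\prec N^{-\alpha}$. For all index sets $A$,
\[
\frac1N\sum_{j\in A}(\eps+|x-\bar q_j(t)|)^{-2}\prec(|A|/N)^{1/3}+N^{-2\alpha}.
\]

(b) For each level $\theta>\vartheta$, the number of $j$ with $\theta_j=\theta$ is $\prec\theta^{-2}$. The number of those which also satisfy $|x-\bar q_j(t)|\le2\theta$ is $\prec1$.

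(c) $\sum_{j\in\mathcal A_i}K_{ij}(\theta_i\vee\theta_j)\prec N^{-\delta/4}\theta_i$ and $\sum_{j:\,w_{ij}>w_*}K_{ij}(\theta_i)\prec\theta_i^2/\vartheta$.

(d) For every $\theta_i$-Lipschitz curve $\xi$ with $\xi(0)=0$, every $R\ge u(\theta_i)$, and every interval $I\subset[0,T]$ of length at most $1/\lambda$,
\[
\frac1N\sum_{j\in\mathcal C_i}\big|\{t\in I:|\bar q_i+\xi-\bar q_j|\le R\}\big|\ls R^3/\lambda .
\]

(e) For constant weights $h$,
\[
\Big|\frac1N\sum_{j:\,w_{ij}>w_*}J(\bar q_i,\bar q_j)-\int J(\bar q_i,\bar q_z)f_0(\dd z)\Big|\prec N^{-\delta/4}\theta_i .
\]
\end{Lemm}

\pf{Lemma \ref{good}} We use Bernstein's inequality and nets as described in Appendix A.1. The tolerance $\theta_i$ is random, so we prove each estimate for every fixed level $\theta$ and set $\theta=\theta_i$ afterwards. When Bernstein's inequality is applied to a sum involving $Z_i$, we condition on $Z_i$.

(a) The functions $\Gamma(t,x-q_j(0))$ and $|\nabla U[\bar q_j](t,x)|$ are $O(\eps^{-2})=O(N^{1-2\alpha})$ and have mean $O(1)$. This gives the first two bounds. Also, the fraction of the $\bar q_j(t)$ in any ball of radius $R$ is $\prec R^3+1/N$. Summing over dyadic $R$ between $\eps$ and $(|A|/N)^{1/3}$ gives the third.

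(b) Apply Proposition \ref{sparse} with $H=1$; its bound is $O(\theta^{-2}+\sigma^4\theta^{-6}+1)$. Then apply it with $H(z)=\one\{|x-\bar q_z(t)|\le3\theta\}$ for $(t,x)$ in a net; its bound is $O(\theta+N\sigma^3+1)$.

(c) By (\ref{PA}) we may truncate all terms at $N^{-\delta/4}\theta$. Consider first the $j$ with $\theta_j=\theta'>u(\theta)$, and put $\Theta=\theta\vee\theta'$. Replacing $Z_i$ by the nearest point $z$ of an $N^{-2}$-net changes the terms by bounded factors. Proposition \ref{sparse}, applied for each such $z$, and (\ref{ball}) bound the sum by
\[
\kappa\Theta^2/\theta'^2+N\kappa\Theta^2(\sigma/\theta')^3+N^{-\delta/4}\theta .
\]
The second term is smaller than the first. The first equals $\kappa$ if $\Theta=\theta'$. If $\Theta=\theta$, it is at most $\kappa\theta/\sigma=N^{-\delta}\theta$.

The other $j\in\mathcal A_i$ have $\theta_j\le\theta$ and $w_{ij}\le\hat w(\theta)$. By Bernstein's inequality and (\ref{ball}), their sum is $\prec N\kappa\theta^2\hat w^3+N^{-\delta/4}\theta$, and $N\kappa\theta^2\hat w^3=N^{-\delta}\theta$. Without the restriction on $w_{ij}$, the same argument gives the second bound in (c).

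(d) Cut $[0,T]$ into windows of length about $\tau=u/(\lambda\theta)$. On each window, $\xi$ stays within $O(u)$ of a point $a\in u\mathbb Z^3$ with $|a|\ls\theta\ll\hat w$. Fix the window, $a$, and a dyadic $R$. For $w_{ij}>\hat w$, the time in the window during which $|\bar q_i+a-\bar q_j|\le CR$ is $O(R/\hat w)$, by Lemma \ref{geo}(i). Its mean is $O(R^3\tau)$. Since
\[
\frac{R/(N\hat w)}{R^3\tau}\le\frac{\lambda\theta}{N\hat wu^3}\le\lambda(\sigma/\theta)^{1/6}\le\lambda N^{-\delta/6},
\]
Bernstein's inequality bounds $N^{-1}$ times the sum over these $j$ by $O(R^3\tau)$. Now add up the windows which meet $I$.

(e) By (\ref{J0}) and Lemma \ref{geo}(i),
\begin{equation}\label{Jref}
|J(\bar q_z,\bar q_{z'})|\ls\frac1{w(b+\eps)}\le NM,\qquad M:=N^{-\delta}\Lambda(\vartheta;z,z').
\end{equation}
By (\ref{ball}), $N\int M^2f_0(\dd z')\ls\sigma^2\log N$. By (\ref{PA}), the sum is unchanged if we keep only the terms with $M\le N^{-\delta/4}\theta$. The truncated sum differs from its mean by $\prec\sigma+N^{-\delta/4}\theta$. The truncation changes the mean by $O(\sigma^2N^{\delta/4}\theta^{-1}\log N)$. The restriction $w>w_*$ changes it by $O(w_*^3\log N)$, and the missing index $j=i$ by $O(1/N)$. All three errors are below $N^{-\delta/4}\theta$.\QED

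Let $\cG$ be the event that (a)--(e) hold with $\eta'=\delta/100$, and that no $Z_i$ has two other sample points within distance $w^*$. The last condition fails with probability $O(N^3(w^*)^{12})=O(N^{-3\delta/4})$. On $\cG$ the binaries are disjoint, and
\begin{equation}\label{sep}
w_{ij}>w_*\ \Longrightarrow\ \theta_i\vee\theta_j\le N^{-\delta/16}w_{ij}.
\end{equation}

\subsection{The law of large numbers}

\begin{Prop}\label{boot}
On $\cG$, for large $N$, all $i$ and all $t\le T$,
\[
|p_i(t)-\bar p_i(t)|\le\theta_i\,\omega(t),\qquad\sup_x|E[\nu](t,x)|\ls N^{-\alpha/4}.
\]
\end{Prop}

Call an admissible curve $x$ an \emph{$i$-curve} if $x(0)=q_i(0)$ and $|\dot x-\dot{\bar q}_i|\le\theta_i\omega$. Then also $|x-\bar q_i|\le\theta_i\omega/\lambda$. To prepare the proof we estimate a single pair.

\begin{Lemm}\label{one}
On $\cG$, let $w_{ij}>w_*$. Let $x^0,x^1$ be $i$-curves and $y^0,y^1$ be $j$-curves, with linear interpolations $x^a,y^a$. Then
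\[
\frac1N|J(x^1,y^1)-J(x^0,y^0)|\ls K_{ij}(\theta_i\vee\theta_j)+\frac{\theta_i}N\int_0^1B(x^a,q_j(0))\,\dd a .
\]
The last term is absent if $x^0=x^1$. Its sum over all $j$ is $O(\theta_i\omega(t_1)/\lambda)$.
\end{Lemm}

\pf{Lemma \ref{one}} Put $\Theta=\theta_i\vee\theta_j$. By (\ref{sep}) and Lemma \ref{geo}(i), every interpolated pair satisfies $\int I_r\,\dd t\ls(r/w)\one\{b\le20r+2\Theta\}$. For $r\le\Theta$, apply (\ref{J0}) at $a=0$ and $a=1$. The total is $O((\eps w)^{-1})\one\{b\le22\Theta\}$. For $r>\Theta$, integrate (\ref{J1}) over $a$. Apart from $B$, the total is $O(\Theta w^{-1}(b+\Theta)^{-2})$. Both are $O(NK(\Theta))$, because $\eps,\Theta\ge\vartheta$. The last assertion follows from Lemma \ref{good}(a).\QED

\pf{Proposition \ref{boot}} Suppose that $|p_i-\bar p_i|\le\theta_i\omega$ for all $i$ and $|E[\nu]|\le1$, both on $[0,t_1]$. Since $\dot p_i=(F^\eps+E[\nu])(t,q_i)$, each $q_i$ is then an $i$-curve, with $v_0,C_0$ independent of $N$. We show that at time $t_1$ the first bound holds with a factor $1/2$, and that $|E[\nu]|\ls N^{-\alpha/4}$. The proposition then follows by continuity. The letters (a)--(e) refer to Lemma \ref{good}.

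\emph{Part 1: the force.} We have
\[
E[\nu]=E[\bar\nu]+\frac1N\sum_j\big(\nabla U[q_j]-\nabla U[\bar q_j]\big).
\]
The first term is bounded in (a). By Lemma \ref{LW}(iii) and (a), the $j$ with $\theta_j\le\sigma N^{\alpha/2}$ contribute $O(N^{\eta'-\alpha/2})$. For the other $j$ use Lemma \ref{LW}(i). The terms $\Pi$ cancel, so the $j$-th difference is at most a constant times
\[
(\eps+|x-\bar q_j|)^{-2}+\eps^{-2}\one\{|x-\bar q_j|\le2\theta_j\}.
\]
By (b) these $j$ form a fraction $O(N^{\eta'-\alpha})$. So by (a) and (b) they contribute $O(N^{2\eta'-\alpha/3})$. This proves the bound on $E[\nu]$.

\emph{Part 2: the impulse.} Regard $J$ as a vector, by letting $h$ run over a basis. Define
\[
\mathcal O_i(t_1)=\frac1NJ(q_i,q_i)+\frac1N\sum_{j:\,w_{ij}>w_*}J(q_i,q_j)-\int J(q_i,\bar q_z)f_0(\dd z).
\]
This is the impulse of $E[\nu]$ on particle $i$, without that of its binary partner if it has one. We claim that
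\begin{equation}\label{Oi}
|\mathcal O_i(t_1)|\ls\theta_i\,\omega(t_1)\lambda^{-2}\log N+\theta_iN^{-\delta/5}=o(\theta_i\omega(t_1)).
\end{equation}
The self-term is $O(\kappa)$ by (\ref{third}). By (e), it remains to estimate the change in the other two terms when all $q$ are replaced by $\bar q$.

In the integral use (\ref{J1}). The density $\rho[f^\eps]$ is bounded, so the average of $I_r$ is $O(r^3)$ and that of $B$ is $O(\omega(t_1)/\lambda)$. The change is therefore at most a constant times
\begin{equation}\label{logsum}
\theta_i\frac{\omega(t_1)}\lambda\Big(1+\sum_r(\lambda^{-1}+r)\Big)\ls\theta_i\,\omega(t_1)\lambda^{-2}\log N .
\end{equation}
For $j\in\mathcal A_i$, use Lemma \ref{one} and (c).

For $j\in\mathcal C_i$, put $u=u(\theta_i)$. If $r\ge u$, every interpolated pair $(x^a,y^a)$ has $I_r\le\one\{|x^a-\bar q_j|\le21r\}$. Cutting $[0,t_1]$ into intervals of length $1/\lambda$, we get from (d)
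\[
\frac1N\sum_{j\in\mathcal C_i}\int_0^{t_1}\omega I_r\,\dd t\ls r^3\omega(t_1)/\lambda .
\]
So (\ref{J1}) and (a) again give (\ref{logsum}).

If $r<u$, apply (\ref{J0}) to $(x,y)=(q_i,q_j)$ and to $(x,y)=(\bar q_i,\bar q_j)$. By Lemma \ref{geo}(i), $|J_r|\ls1/(rw_{ij})$. Also $J_r=0$ unless $|x-\bar q_j|\le21u$ at some time. Continue $x-\bar q_i$ as a constant beyond $t_1$. For each contributing $j$ we then have $|x-\bar q_j|\le22u$ during a time $\gtrsim u/w_{ij}$ in $[0,T]$. By (d), the sum of $1/(Nw_{ij})$ over these $j$ is $O(u^2)$. Hence the scales $r<u$ contribute $O(u^2/\eps)$. Such scales exist only if $u>\eps$, and then $u^2/\eps=\sigma\theta_i/\eps\le N^{-\alpha}\theta_i$. This proves (\ref{Oi}).

If $i$ is not in a binary, then
\[
p_i(t_1)-\bar p_i(t_1)=\int_0^{t_1}\big(F^\eps(t,q_i)-F^\eps(t,\bar q_i)\big)\,\dd t+\mathcal O_i(t_1).
\]
The integral is $O(\theta_i\omega(t_1)/\lambda^2)$, so the right-hand side is $o(\theta_i\omega(t_1))$.

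\emph{Part 3: the binaries.} Let $\{i,j\}$ be a binary. Put $P=p_i-p_j$, $X=q_i-q_j$ and
\[
d=w_*+\sup_{t\le t_1}(|\mathcal O_i(t)|+|\mathcal O_j(t)|).
\]
By (\ref{Oi}), $d=o(\ell_{n+1}\omega(t_1))$. We first show that $|P|+|X|\ls d$ on $[0,t_1]$.

Take a subinterval of length at most $\tau_0$ with left endpoint $t_0$. Let $D=d+|P(t_0)|+|X(t_0)|$, and let $V=|P(t_2)|$ be the maximum of $|P|$ on this subinterval. Suppose $V\ge2D$. For a small constant $c_1$, let $t_3<t_2$ be the last time with $|P(t_3)-P(t_2)|=c_1V$. The Jacobian of $v$ is uniformly positive definite on bounded sets. So on $[t_3,t_2]$ the component of $\dot X$ along $P(t_2)$ is $\gtrsim V$. By Lemma \ref{LW}(i), the mutual impulses over $[t_3,t_2]$ are then $O(1/(N\eps V))$. This is $O(d)$, as $\kappa\le w_*^2$. The equations of motion give
\[
c_1V\ls d+\tau_0(D+\tau_0V).
\]
Thus $V\ls D$ if $\tau_0$ is a small constant. Iterating over boundedly many subintervals proves $|P|+|X|\ls d$.

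It follows that the difference of $p_i-\bar p_i$ and $p_j-\bar p_j$ is $O(d)$. By (\ref{third}), their sum at time $t_1$ is
\[
O\big(\ell_{n+1}\omega(t_1)\lambda^{-2}+d+\kappa+d/(N\eps^2)\big).
\]
So each of them is $o(\ell_{n+1}\omega(t_1))$.\QED

\pf{Theorem \ref{main}(i)} On $\cG$ we have $|z_i-\bar z_i|\le2\theta_i\le N^{-1/4}$. Lemma \ref{good}(b) gives $N^{-1}\sum_i\theta_i^2\ls\vartheta^2=N^{-1+2\delta}$. Choose $\delta<\eta/2$.\QED

\subsection{The central limit theorem}\label{secCLT}

Subtracting the equations for $\mu$ and $f^\eps$ gives
\begin{equation}\label{fluct}
(\partial_t+L^\eps)\nu=\partial_t\mathcal R,\qquad
\langle\mathcal R_{t_1},\varphi\rangle=\int_0^{t_1}\langle\nu_t,E[\nu]\cdot\nabla_p\varphi\rangle\,\dd t .
\end{equation}
We show that the quadratic term $\mathcal R$ is smaller than $\sigma$ by a power of $N$.

\begin{Prop}\label{quad}
Uniformly in $\varphi$,
\[
\EE\Big[\one_{\cG}\sup_{t_1\le T}|\langle\mathcal R_{t_1},\varphi\rangle|\Big]\ls\sigma N^{-\delta/2}\|\varphi\|_{C^2}.
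\]
\end{Prop}

\pf{Proposition \ref{quad}} Let $\|\varphi\|_{C^2}=1$. Denote by $J^z$ the functional $J$ with the weight $h(t)=\nabla_p\varphi(\bar z(t;z))$. For a family of curves $\mathbf x=(x_1,\dots,x_N)$ put
\begin{align*}
Q(\mathbf x)={}&\frac1{N^2}\sum_{i\ne j}J^{Z_i}(x_i,x_j)-\frac1N\sum_i\int\big(J^{Z_i}(x_i,\bar q_z)+J^z(\bar q_z,x_i)\big)f_0(\dd z)\\
&+\iint J^z(\bar q_z,\bar q_{z'})f_0(\dd z)f_0(\dd z').
\end{align*}
We pass from $\langle\mathcal R_{t_1},\varphi\rangle$ to $Q(\mathbf q)$ by replacing $\nabla_p\varphi(z_i)$ with $\nabla_p\varphi(\bar z_i)$ and then deleting the self-terms. On $\cG$, by Proposition \ref{boot} and (\ref{third}), the error is $O(\vartheta N^{-\alpha/4}+\kappa)$. We now estimate $Q(\mathbf q)$ in three parts, uniformly in $t_1$.

\emph{Part 1: the particles of large tolerance.} Let $\tilde q_i=q_i$ if $\theta_i=\vartheta$, and $\tilde q_i=\bar q_i$ otherwise. To compare $Q(\mathbf q)$ with $Q(\tilde{\mathbf q})$, use Lemma \ref{one} for the pairs which are not binaries. Charge each pair to its member of larger tolerance, and apply the second bound of Lemma \ref{good}(c). For binaries use $|J|\ls\eps^{-2}$, and in the single sums use (\ref{J1}). With Lemma \ref{good}(b) we find on $\cG$
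\[
|Q(\mathbf q)-Q(\tilde{\mathbf q})|\ls\frac{N^{\eta'}}N\sum_{i:\,\theta_i>\vartheta}\frac{\theta_i^2}\vartheta+\frac{N^{\eta'}}{N^2\eps^2\ell_{n+1}^2}\ls N^{2\eta'}\kappa .
\]

\emph{Part 2: expansion around the characteristics.} The curves $\xi_i=\tilde q_i-\bar q_i$ satisfy $|\xi_i|,|\dot\xi_i|\le\vartheta\le\eps$. Expand $Q(\tilde{\mathbf q})$ to first order around $\bar{\mathbf q}$. By (\ref{J2}) and Lemma \ref{good}(a), the remainder is at most a constant times
\[
\frac{\vartheta^2}\eps\Big(\log N+\frac1{N^2}\sum_{i\ne j}\int_0^T\frac{\dd t}{(\eps+|\bar q_i-\bar q_j|)^3}\Big).
\]
Its expectation is $O(\sigma N^{2\delta-\alpha}\log N)$.

The $\xi_i$ depend on the whole sample. To separate them from the independent sums, write $\xi_i=\int\dot\xi_i(s)\one_{[s,T]}\,\dd s$. The first order term becomes
\[
\frac1N\sum_i\int_0^{t_1}\dot\xi_i(s)\cdot A_i(s,t_1)\,\dd s,\qquad
A_i=\frac1N\sum_{j\ne i}a(Z_i,Z_j)-\int a(Z_i,z')f_0(\dd z'),
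\]
where the deterministic kernel $a$ is defined, for $e\in\RR^3$, by
\[
e\cdot a(z,z')=\dd J^z(\bar q_z,\bar q_{z'})[e\one_{[s,T]},0]+\dd J^{z'}(\bar q_{z'},\bar q_z)[0,e\one_{[s,T]}].
\]
By (\ref{Jstep}) and Lemma \ref{geo}(i),
\[
\int|a(z,z')|f_0(\dd z')\ls\log N,\qquad|a|\ls\frac1{w(b+\eps)^2}+\frac1{\eps^2}.
\]
Truncate the components of $a$ at height $CN^\alpha\eps^{-2}\le CN^{1-\alpha}$, with $C$ large. By Bernstein's inequality, the truncated kernel contributes $\prec N^{-\alpha/2}$ to $A_i$, uniformly in $(s,t_1)$. The excess is $O(w^{-1}(b+\eps)^{-2})\one\{w\le N^{-\alpha}\}$. This bound does not depend on $(s,t_1)$, and by (\ref{ball}) its mean is $O(N^{-3\alpha}\log N)$. Hence $\EE\sup_{s,t_1}|A_i|\ls N^{-\alpha/3}$, and the first order term contributes $O(\vartheta N^{-\alpha/3})$.

\emph{Part 3: the independent particles.} Up to a term of size $O(1/N)$, $Q(\bar{\mathbf q})$ equals $N^{-2}\sum_{i\ne j}\hat J(Z_i,Z_j)$, where $\hat J$ is the kernel $J^z(\bar q_z,\bar q_{z'})$ centered in each variable. Terms with different sets $\{i,j\}$ are orthogonal. So (\ref{Jref}) and (\ref{ball}) give $\EE\,Q(\bar{\mathbf q})^2\ls N^{-2}\log N$ for each $t_1$. On $\cG$ we have
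\[
|\partial_{t_1}Q(\bar{\mathbf q})|\ls\sup|E[\bar\nu]|+(N\eps^2)^{-1}\ls1 .
\]
A time grid of mesh $N^{-2/3}$ now yields $\EE[\one_\cG\sup_{t_1}|Q(\bar{\mathbf q})|]\ls N^{-2/3}\log N$.

Since $\delta\le\alpha/10$, every error above is $O(\sigma N^{-\delta/2})$.\QED

\pf{Theorem \ref{main}(ii) and (iii)} Take $\delta=\alpha/10$. On $\cG$, the distribution $\mathcal R_t$ is supported in a fixed compact set. Expand it in a Fourier series on a larger cube. Since $\sum_{k\in\mathbb Z^6}(1+|k|)^{2-9}<\infty$, Proposition \ref{quad} gives
\[
\EE\big[\one_\cG\sup_t\|\mathcal R_t\|_{H^{-9}}\big]\ls\sigma N^{-\delta/2}.
\]
By (\ref{fluct}), $d=\nu-\cS^\eps\nu_0-\mathcal R$ solves $(\partial_t+L^\eps)d=-L^\eps\mathcal R$ with zero data. The operator $L^\eps$ loses one derivative. So Proposition \ref{cont}(ii) and Markov's inequality prove (ii) for $m\ge10$.

Now let $4<m'<m<10$. The map $z\mapsto\delta_z$ is Lipschitz into $H^{-m'}$, and $\bar\nu_t$ is the image of $\nu_0$ under the flow. Therefore
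\[
\|\nu_t-\cS^\eps_t\nu_0\|_{H^{-m'}}\ls\frac1N\sum_i|z_i-\bar z_i|+\|\nu_0\|_{H^{-m'}} .
\]
Also $\EE\|\nu_0\|^2_{H^{-m'}}\ls\sigma^2$. By part (i), for any $\eta>0$ the right-hand side is $O(\sigma N^\eta)$ for all $t$, outside an event of polynomially small probability. Interpolation between $H^{-m'}$ and $H^{-10}$, with $\eta$ small, proves (ii) for $m$.

By the central limit theorem in Hilbert space, $\sqrt N\nu_0$ converges in law to $\mathfrak g_0$ in $H^{-m}$. The operators $\cS^\eps$ are uniformly bounded and converge strongly. With (ii), this gives the convergence of $\sqrt N\nu$ to $\mathfrak g$. Finally, $\square(\psi^N-\psi^\eps)=\varrho_\eps*\rho[\nu]$ with zero data. By the energy inequality, the linear maps from $\nu$ to the two field components are uniformly bounded and converge strongly in the stated spaces. This proves (iii).\QED

\subsection{Optimality of the exponent}

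\pf{Theorem \ref{sharp}} Put $k=\min\{1,(N\eps)^{-1}\}$, so that $\eps\ls k$ and $\sqrt Nk\gtrsim1$. Let $\varphi=|p|^2/2$ within distance one of $\mathrm{supp}\,f_0$. For a small constant $a>0$ put
\[
t_N=a\eps(N\eps k)^{1/4}\le a\eps,\qquad\mbox{so that}\qquad\frac{t_N^4}{N\eps^5}=a^4k .
\]
Let $n_i\ge1$ be the number of $j$ with $|q_j(0)-q_i(0)|\le4\eps$. Only these particles act on $i$ before time $t_N$. Hence $|\varphi(z_i(t_N))-\varphi(Z_i)|\ls n_ik$. Since $\EE[n_i\one\{n_i\ge2\}]\ls N\eps^3\to0$, the particles with $n_i\ge2$ contribute $o(k)$ in probability.

If $n_i=1$, particle $i$ feels only the free field and its own field. The Hessian of $\chi_1$ at the origin is $-c_2$ times the identity, with $c_2=\frac13\|\nabla\varrho\|^2_{L^2}>0$. Taylor expansion gives
\[
\nabla G_\eps(\tau,X)=-c_2\eps^{-5}\tau\big(X+O(a^2\tau)\big)\qquad\mbox{for }|X|\le\tau\le a\eps .
\]
It follows first that $p_i(t)-p_i(0)=O(a)$ on $[0,t_N]$. So $q_i(t)-q_i(s)=(t-s)(v(p_i(0))+O(a))$. Inserting this and integrating twice, we get
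\[
p_i(t_N)-p_i(0)=t_NF^\eps_{\rm free}(0,q_i(0))-\tfrac{c_2}{12}a^4k\big(v(p_i(0))+O(a)\big)+O(\eps^2).
\]
For the continuum solution, $E[f^\eps]=O(t)$ gives
\[
\langle f^\eps_{t_N}-f_0,\varphi\rangle=t_N\langle f_0,p\cdot F^\eps_{\rm free}(0,\cdot)\rangle+O(\eps^2).
\]
By the law of large numbers for the $Z_i$, the free field terms cancel up to $o(k)$. Thus, in probability,
\[
\langle\nu_{t_N}-\nu_0,\varphi\rangle=-\tfrac{c_2}{12}a^4k\big(\langle f_0,p\cdot v(p)\rangle+O(a)\big)+o(k).
\]
As $\langle f_0,p\cdot v(p)\rangle>0$, the lower bound follows for small $a$. It violates the equicontinuity which tightness of $\sqrt N\langle\nu,\varphi\rangle$ requires. If $\eps=O(1/N)$, then $k\gtrsim1$, and the last assertion follows because $f^\eps\to f$.\QED

\section*{Appendix}

\subsection*{A.1\ \ Concentration inequalities}

Let $X_j$ be independent, with $|X_j|\le A$ and $\sum_j\EE X_j^2\le V$. Bernstein's inequality implies that, with overwhelming probability,
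\[
\Big|\sum_j(X_j-\EE X_j)\Big|\ls(\sqrt V+A)\log^2N,
\qquad
\sum_jX_j\ls\sum_j\EE X_j+A\log^2N\quad\mbox{if }X_j\ge0 .
\]
Such bounds hold simultaneously for polynomially many sums. The continuous parameters in the text can be restricted to bounded sets, which we replace by nets of polynomial size. This is legitimate because each summand either is Lipschitz in the parameters with a constant polynomial in $N$, or is a multiple of the indicator of a ball or shell, which may be enlarged by a fixed factor.

The following is an elementary moment version of the polynomial concentration inequality of Kim and Vu \cite{KV}.

\medskip\noindent{\sc Lemma A.1.} \textit{Fix $k$, and let $H\ge0$ be a function of $y_0,\dots,y_k\in\Omega$. Suppose that for every $A\subset\{0,\dots,k\}$ and all values of $(y_l)_{l\in A}$,
\[
\int H\prod_{l\notin A}Nf_0(\dd y_l)\le M .
\]
Then the sum $Y$ of $H(Z_{i_0},\dots,Z_{i_k})$ over all tuples of distinct indices satisfies $Y\prec M$.}

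\medskip
\pf{Lemma A.1} Expand $Y^{j+1}$, and fix the first $j$ tuples and their variables. There are at most $C_{j,k}$ ways in which the last tuple can share indices with them. For each of these, summing over the new indices and integrating their variables gives at most $M$. Thus $\EE Y^{j+1}\le C_{j,k}M\,\EE Y^j$. Now use Markov's inequality with a high moment.\QED

\subsection*{A.2\ \ Proof of Proposition \ref{cont}}

The Fourier transform of $\nabla G_\eps(t,\cdot)$ is bounded by one. Hence, for $d$ supported in a fixed compact set and any real $k$,
\begin{equation}\label{wave}
\|E[d](t)\|_{H^k(\RR^3)}\ls\int_0^t\|d_s\|_{H^k(\RR^6)}\,\dd s .
\end{equation}
For smooth functions $\phi$ we have $\varrho_\eps*\phi=\phi+c_3\eps^2\Delta\phi+O(\eps^4)$, where $c_3=\frac16\int|x|^2\varrho>0$. With $d=f^\eps-f$ this gives, in every $H^k$,
\begin{equation}\label{Fexp}
F^\eps-F^0=E[d]+c_3\eps^2Y+O(\eps^4),\qquad Y=\Delta(2F^0-F^0_{\rm free}).
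\end{equation}

(i) It suffices to consider integers $k\ge5$. The standard $H^k$ estimate for transport equations, combined with (\ref{wave}), loses no derivative. It gives local solutions for every $\eps\ge0$, which continue as long as the $H^k$ norm and the support stay bounded. We have
\[
(\partial_t+v\cdot\nabla_x+F^\eps\cdot\nabla_p)d=-(F^\eps-F^0)\cdot\nabla_pf .
\]
Suppose that $\|d\|_{H^k}\le1$ and that the characteristics of $F^\eps$ issuing from $\Omega$ stay within distance one of those of $F^0$. Then the same estimate gives $\|d_t\|_{H^k}\ls\eps^2+\int_0^t\|d_s\|_{H^k}\dd s$. So $d$, $F^\eps-F^0$ and the difference of the characteristics are $O(\eps^2)$. For small $\eps$ the suppositions therefore persist up to time $T$.

(ii) By (i), transport along the flow is uniformly bounded on $H^k$. By (\ref{wave}), the term $E[d]\cdot\nabla_pf^\eps$ is a bounded Volterra perturbation, supported in a fixed compact set. Iteration gives existence, uniqueness and the bound. For smooth data, this bound gives $\cS^\eps d_0-\cS^0d_0=O(\eps^2)$. Strong convergence follows by density.

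(iii) Let $f^{(1)}$ solve $(\partial_t+L^0)f^{(1)}=-c_3Y\cdot\nabla_pf$ with zero data. By (\ref{Fexp}) and the proof of (i), $(\partial_t+L^0)(d-\eps^2f^{(1)})=O(\eps^4)$. So (ii) gives the expansion.

Suppose $f^{(1)}\equiv0$. Then $Y\cdot\nabla_pf\equiv0$. Since $f$ has compact support in $p$, the field $Y$ vanishes on the open set where $\rho=\rho[f]>0$. Since $\square Y=-2\nabla\Delta\rho$, the function $\Delta\rho(t,\cdot)$ is constant on each component of $\{\rho(t,\cdot)>0\}$. Boundary points of such a component are minima of $\rho(t,\cdot)$, so the constant is nonnegative. Then $\rho(t,\cdot)$ is positive and subharmonic on a bounded domain and vanishes on its boundary. This contradicts the maximum principle.\QED

\end{document}
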